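\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{ass}{Assumption}
\newtheorem{defi}{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\D}{\mathrm D}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divv}{div}

\title{Evolutionary symmetric $p$-Laplacian.\\ A short proof of the interior regularity of time derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burczak and Kaplick\'y proved interior time regularity for the non-degenerate evolutionary symmetric $p$-Laplacian by a bootstrap through a scale of Nikolskii--Bochner spaces. We give a short proof of their theorem, with all its estimates, that needs no theory of these spaces. An energy inequality bounds the second time difference of a solution by a power of the first one, and a scalar recurrence then yields the final exponent directly. The argument is the same for every $p\ge2$ and for both fractional and full derivatives. It also enlarges the range of full differentiability from $p<2+2/\sqrt{d+1}$ to $p<2+2/\sqrt d$.
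\end{abstract}

\section{Introduction}
For a vector field $u$ in $\R^d$ we write $\D u=\frac12(\nabla u+\nabla^Tu)$. This note is about local weak solutions of
\begin{equation}\label{eq:sys}
u_t-\divv\A(\D u)=0,
\end{equation}
where $\A$ is modelled on
\[
(1+|\D u|)^{p-2}\D u\qquad\text{or}\qquad(1+|\D u|^2)^{\frac{p-2}2}\D u,\qquad p\ge2 .
\]
The main theorem of Burczak \& Kaplick\'y \cite[Theorem 1]{BK} says that such solutions have fractional time derivatives for every $p$, and a full time derivative in $L^\infty(L^2)\cap L^2(W^{1,2})$ for $p<2+2/\sqrt{d+1}$. The bounds are local and polynomial in the energy.

We prove this theorem from three short lemmas. Apart from elementary facts on weak time derivatives, they use only the inequalities of H\"older, Korn and Gagliardo--Nirenberg.

\section{Motivation and known results}
System \eqref{eq:sys} is a pressure-free model of shear-thickening flow. For the $p$-Laplacian with the full gradient, $\nabla u$ is locally H\"older continuous by Uhlenbeck \cite{Uhl} and DiBenedetto \& Friedman \cite{DF}; for the time derivative in the scalar case see Feng, Parviainen \& Sarsa \cite{FPS} and the references there. These results rely on a structure that \eqref{eq:sys} lacks.

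For boundary value problems one can test with time differences without cutting off in space. In that setting Frehse \& Schwarzacher \cite{FS} obtain half a time derivative of $u_t$ in $L^2$, for the symmetric gradient too, when $\A$ has a potential. A spatial cutoff, however, produces the term $(1+|\D u|)^{p-2}|u_t|^2$, which the energy does not control.

In \cite{BK} this term is handled by raising the order of fractional differentiability step by step. Schemes of this kind appear in Naumann, Wolf \& Wolff \cite{NWW}, in Bul\'\i\v cek, Ettwein, Kaplick\'y \& Pra\v z\'ak \cite{BEKP}, and later in Bul\'\i\v cek, Kaplick\'y \& Pra\v z\'ak \cite{BKP}. We know of no proof of the theorem of \cite{BK} by another method.

\section{Plan of the paper}
Section~\ref{sec:pre} fixes the setting and lists the textbook facts that we use. In Section~\ref{sec:res} we state the results and compare our argument with earlier ones. The proof of the main theorem occupies Subsections \ref{ss:en}--\ref{ss:main}. The Appendix contains a refinement that the rest of the paper does not need.

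\section{Preliminaries}\label{sec:pre}
\subsection{Notation}
Let $\Omega\subset\R^d$ be a bounded domain, $I$ a bounded open interval and $\Omega_I=\Omega\times I$. All cylinders $Q_\rho=B_\rho(x_0)\times(t_0-\rho^2,t_0+\rho^2)$ have the same centre. We write $Y(X)$ for the space with $Y$-regularity in time and $X$-regularity in space, and $W^{-1,p'}=(W_0^{1,p})^*$. Time differences are $\Delta_hf(t)=f(t+h)-f(t)$ and $\Delta_h^2=\Delta_h\Delta_h$. They satisfy
\begin{equation}\label{eq:id}
2\Delta_h=\Delta_{2h}-\Delta_h^2 .
\end{equation}
Unless stated otherwise, $C$ depends only on $d$, $p$, $\varphi''(0)$ and the constants $c_1,c_2,K$ below.

\subsection{Structure of nonlinearity}
The hypothesis is that of \cite{BK}.
\begin{ass}\label{ass}
The map $\A$ acts on symmetric $d\times d$ matrices and
\begin{align*}
(\A(P)-\A(Q)):(P-Q)&\ge c_1\varphi''(|P|+|Q|)\,|P-Q|^2,\\
|\A(P)-\A(Q)|&\le c_2\varphi''(|P|+|Q|)\,|P-Q| .
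\end{align*}
Here $c_1,c_2>0$, $\varphi\in C^2([0,\infty))$, $\varphi(0)=\varphi'(0)=0<\varphi''(0)$ and, for some $p\ge2$ and $K>0$,
\[
K^{-1}\varphi''(0)(1+t^{p-2})\le\varphi''(t)\le K(1+t^{p-2}).
\]
\end{ass}
The associated tensor $\V(Q)=\sqrt{\varphi'(|Q|)/|Q|}\;Q$ obeys the familiar inequality (compare \cite{DE})
\begin{equation}\label{eq:V}
|\V(P)-\V(Q)|^2\le C(c_1,c_2)\,\varphi''(|P|+|Q|)\,|P-Q|^2 .
\end{equation}
We recall why, with constants depending only on $c_1,c_2$. Let $P_s=Q+s(P-Q)$. Summing Assumption~\ref{ass} over ever finer partitions of this segment gives $\varphi''(|P|+|Q|)\sim\int_0^1\varphi''(2|P_s|)\,ds$. For $Q=-P$ this reads $\varphi''(t)\sim\varphi'(t)/t$. At a matrix of norm $t$, the derivative of $\V$ has eigenvalues $\sqrt{\varphi'(t)/t}$ and $(\sqrt{t\varphi'(t)})'$. Its squared norm is thus at most $C\varphi'(t)/t\le C\varphi''(2t)$, and integration along the segment gives \eqref{eq:V}.

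\subsection{Weak solutions}
\begin{defi}
A local weak solution is a function $u\in L^\infty(I;L^2(\Omega))\cap L^p(I;W^{1,p}(\Omega))$, with values in $\R^d$, that satisfies \eqref{eq:sys} in the sense of distributions on $\Omega_I$, with $\A$ as in Assumption~\ref{ass}.
\end{defi}
Every solution in the sense of \cite{BK} has these properties.

\subsection{Nikolskii--Bochner spaces}
We need only the definition. For an interval $J$ let $J_h=\{t\in J:t+h\in J\}$. If $s\ge0$ and $j$ is the smallest integer greater than $s$, then
\[
\|f\|_{N^{s,q}(J;X)}=\|f\|_{L^q(J;X)}+\sup_{0<h<1}h^{-s}\|\Delta_h^jf\|_{L^q(J_{jh};X)} .
\]

\subsection{Standard tools}
Let $B$ be a ball of radius at most $1$.
\begin{itemize}
\item[(T1)] \emph{Korn's inequality} \cite{MNRR}. If $1<q<\infty$ and $f\in W^{1,q}(\R^d)$ has compact support, then $\|\nabla f\|_{L^q}\le C(d,q)\|\D f\|_{L^q}$. By Poincar\'e's inequality, $\|f\|_{W^{1,q}}\le C(d,q)\|\D f\|_{L^q}$ on $W^{1,q}_0(B)$.
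\item[(T2)] \emph{The Gagliardo--Nirenberg inequality} \cite{Nir}. For $f\in W_0^{1,p}(B)$,
\[
\|f\|_{L^p}\le C(d,p)\|f\|_{L^2}^{\theta}\|\nabla f\|_{L^p}^{1-\theta},\qquad\theta:=\frac{2p}{d(p-2)+2p}\in(0,1].
\]
\item[(T3)] \emph{The chain rule} \cite[Section III.1]{Sho}. If $f\in L^p(J;W_0^{1,p}(B))$ and $f_t\in L^{p'}(J;W^{-1,p'}(B))$ on a bounded interval $J$, then $\|f(t)\|_{L^2}^2$ is absolutely continuous with derivative $2\langle f_t,f\rangle$.
\item[(T4)] \emph{Difference quotients} \cite[Section 1.4]{CH}. If $X$ is reflexive, $1<q\le\infty$ and $f\in L^q(J;X)$, then $f\in W^{1,q}(J;X)$ exactly when $\sup_{0<h<1}h^{-1}\|\Delta_hf\|_{L^q(J_h;X)}$ is finite. The supremum then equals $\|f_t\|_{L^q(J;X)}$.
\end{itemize}

\section{Results}\label{sec:res}
The exponents in \cite{BK} are
\[
\gamma_0=\frac{2p}{(p-2)(d(p-2)+p)},\qquad\gamma_1=\frac2p+\frac p{d(p-2)+2p}.
\]
Our proof produces
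\[
\Gamma_0=\frac{2p}{(p-2)(d(p-2)+2)}\ge\gamma_0,\qquad\Gamma_1=\gamma_1+\frac{(p-2)^2}{p\,(d(p-2)+2p)}\ge\gamma_1,
\]
where $\gamma_0=\Gamma_0=\infty$ if $p=2$. Note that
\[
\gamma_0>1\iff p<2+\frac2{\sqrt{d+1}},\qquad\qquad\Gamma_0>1\iff p<2+\frac2{\sqrt d}.
\]

\subsection{A qualitative version of the main results}
\begin{cor}\label{cor}
A local weak solution has the following regularity locally in $\Omega_I$. For every $p\ge2$ and $0\le\alpha<\min\{1,\Gamma_0\}$,
\[
u\in N^{\alpha,\infty}(L^2)\cap N^{\frac{2\alpha}p,p}(W^{1,p}),\qquad\V(\D u)\in N^{\alpha,2}(L^2).
\]
If $p<2+2/\sqrt d$, then
\[
u_t\in L^\infty(L^2)\cap L^2(W^{1,2}),\qquad u\in L^\infty(W^{2,2}),\qquad\V(\D u)\in W^{1,2}(L^2)\cap L^\infty(W^{1,2}).
\]
\end{cor}

\subsection{Full main results}
\begin{theo}\label{th:main}
Let $u$ be a local weak solution, $0<r<R\le1$ and $Q_R\Subset\Omega_I$. Put
\[
M=1+\|u\|_{L^\infty(L^2)(Q_R)}+\|u\|_{L^p(W^{1,p})(Q_R)} .
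\]
The following estimates hold, with all norms on the left taken over $Q_r$.

\noindent{\rm(i)} If $p\ge2$ and $0\le\alpha<\min\{1,\Gamma_0\}$, then
\begin{multline*}
\|u\|_{N^{\alpha,\infty}(L^2)}+\|\V(\D u)\|_{N^{\alpha,2}(L^2)}+\|u\|_{N^{1+\alpha,p'}(W^{-1,p'})}+\|u\|_{N^{\alpha,2}(W^{1,2})}\\
+\|u\|_{N^{\alpha,p}(L^p)}+\|u\|_{N^{\frac{2\alpha}p,p}(W^{1,p})}\le C\Big(\frac M{R-r}\Big)^\kappa .
\end{multline*}
{\rm(ii)} If $2\le p<2+2/\sqrt d$ and $0\le\gamma\le\Gamma_1$, then
\begin{multline*}
\|u\|_{N^{\gamma,p}(L^p)}+\|u\|_{W^{2,p'}(W^{-1,p'})}+\|u\|_{W^{1,\infty}(L^2)}\\
+\|\V(\D u)\|_{W^{1,2}(L^2)}+\|u\|_{W^{1,2}(W^{1,2})}\le C\Big(\frac M{R-r}\Big)^\kappa .
\end{multline*}
If moreover $p>2$, the same bound holds for $\|u\|_{N^{2/p,p}(W^{1,p})}$.

The exponent $\kappa$ depends only on $d$ and $p$, except that in {\rm(i)} both $\kappa$ and $C$ also depend on $\alpha$.
\end{theo}
Part (i) contains case (i) of \cite[Theorem 1]{BK}, where $\alpha<\gamma_0\le1$. Part (ii) contains its cases (ii) and (iii), where $2\le p<2+2/\sqrt{d+1}$ and $\gamma<\gamma_1$.

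To pass to spatial regularity one uses the stationary estimate \cite[Theorem 2]{BK}. It follows from the classical difference quotient method, and we include a proof for completeness.
\begin{theo}\label{th:stat}
Let $u$ be a local weak solution with $u_t\in L^\infty(I;L^2(\Omega))$ and $\varphi(|\nabla u|)\in L^\infty(I;L^1(\Omega))$. For concentric balls $B_r\Subset B_R\Subset\Omega$ and almost every $t\in I$,
\[
\int_{B_r}|\nabla\V(\D u)|^2+\varphi''(0)|\nabla\D u|^2\le\frac{C(d,p,c_1,c_2,K)}{\varphi''(0)}\int_{B_R}\frac{\varphi(|\nabla u|)}{(R-r)^2}+|u_t|^2 .
\]
\end{theo}

\subsection{Comparison with the available techniques}
\subsubsection{Comparison with Burczak \& Kaplick\'y}
Both proofs start from the usual energy inequality for $\Delta_hu$. Our Lemma~\ref{lem:en} is a version, for one fixed $h$, of the estimates in \cite[Section 6.2]{BK}.

In \cite{BK} the supremum over $h$ is taken at this point. The argument then requires interpolation and embedding theorems for Nikolskii--Bochner spaces, equivalences between their norms, and the exchange of differences with derivatives. These rest in turn on an extension theorem and on complex interpolation of Triebel--Lizorkin spaces. The tools are applied repeatedly with increasing exponents, and a further step crosses the exponent $1$.

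We keep $h$ fixed instead. The interpolation becomes a three-line computation (Lemma~\ref{lem:second}), and the bootstrap becomes a recurrence for a sequence of numbers (Lemma~\ref{lem:rec}). The recurrence is run once, at the final exponent $\alpha$, and allows $\alpha=1$. None of the tools listed in the previous paragraph is used, and no lower bound on the size of the cylinders is needed.

\subsubsection{Origin of the ingredients}
The pairing of $W_0^{1,p}$ with its dual in Lemma~\ref{lem:second} is the idea behind \cite[Lemma 2.3]{BEKP}, and is used in \cite{BK} as well. Time differences are interpolated between $L^2(L^2)$, $L^\infty(L^2)$ and $L^p(W^{1,p})$ in \cite{BKP}, to estimate a convective term. Identity \eqref{eq:id} underlies Marchaud's inequality \cite{Mar}. It occurs in the appendix of \cite{BK}, and its use in regularity theory is known from \cite[Lemma 5.6]{CC}. Our contribution is to combine these devices into one closed recurrence, in which the cylinders shrink by a small power of the time step.

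\section{Proofs}\label{sec:pf}
Until the end of Subsection~\ref{ss:main}, $u$, $R$ and $M$ are as in Theorem~\ref{th:main}. With $\theta$ from (T2), define $\mu,\lambda>0$ by
\[
p\mu=\theta,\qquad p\lambda=\theta\Big(p-1+\frac2p\Big)+2(1-\theta).
\]
Substituting the value of $\theta$ we find
\begin{equation}\label{eq:exp}
\mu\le\frac12,\qquad1-\lambda=\frac{(p-2)(d(p-2)+2)}{p\,(d(p-2)+2p)}=\frac\mu{\Gamma_0}\ge0,\qquad\mu+\lambda=\Gamma_1\le\frac32 .
\end{equation}

\subsection{The idea}
This paragraph is for orientation only, so we ignore cutoffs. Let $\omega(h)=\|\Delta_hu\|_{L^p}$. Every quantity in Theorem~\ref{th:main} is controlled by $\omega$, and in particular $\|\Delta_h^2u\|_{L^p}\le Ch^\mu\omega(h)^\lambda$. By \eqref{eq:id},
\[
\omega(h)\le\tfrac12\omega(2h)+Ch^\mu\omega(h)^\lambda .
\]
Consider the decay $\omega(h)\approx h^\alpha$. The first term on the right preserves it if $\alpha\le1$. The second is of higher order if $\mu+\lambda\alpha>\alpha$, which means $\alpha<\Gamma_0$.

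\subsection{Energy estimates for a fixed time step}\label{ss:en}
In this subsection $\rho,\delta,h$ are positive numbers with
\begin{equation}\label{eq:geo}
\rho+3\delta\le R,\qquad h\le\delta^2 .
\end{equation}
A time shift by $h$ then maps any $Q_\sigma$ into $Q_{\sigma+\delta}$. Choose $\zeta\in C_c^\infty(Q_{\rho+2\delta})$ with $0\le\zeta\le1$, $\zeta=1$ on $Q_{\rho+\delta}$ and $|\nabla\zeta|^2+|\zeta_t|\le C\delta^{-2}$. On $Q_{\rho+2\delta}$ put
\[
v=\Delta_hu,\qquad a=\big(1+|\D u|+|\D u(\cdot,\cdot+h)|\big)^{p-2},
\]
and let
\[
z=\zeta^2v,\qquad E=(M/\delta)^p\,\|v\|_{L^p(Q_{\rho+2\delta})} .
\]
Functions containing the factor $\zeta$ are extended by zero, and their norms are taken over $B_R\times\R$. Norms of $v$ and $a$ are taken over $Q_{\rho+2\delta}$.

\begin{lem}[First differences]\label{lem:en}
Under \eqref{eq:geo},
\[
\|\zeta\sqrt a\,\D v\|_{L^2}+\|z\|_{L^\infty(L^2)}+\|z\|_{L^2(W^{1,2})}+\|z\|_{L^p(W^{1,p})}^{p/2}+\|z_t\|_{L^{p'}(W^{-1,p'})}\le CE .
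\]
\end{lem}
\begin{proof}
Let $F=\Delta_h\A(\D u)\in L^{p'}(Q_{\rho+2\delta})$. By Assumption~\ref{ass} and the definition of $M$,
\[
F:\D v\ge C^{-1}a|\D v|^2,\qquad|F|\le Ca|\D v|,\qquad\|a\|_{L^{p/(p-2)}}\le CM^{p-2},
\]
where $p/(p-2)=\infty$ if $p=2$. Since $v_t=\divv F$, for $\psi=\zeta$ and for $\psi=\zeta^2$ we have
\begin{equation}\label{eq:loc}
(\psi v)_t=\divv(\psi F)-F\nabla\psi+\psi_tv\ \in L^{p'}(W^{-1,p'}).
\end{equation}
Take $\psi=\zeta$. By (T3), for almost every $\tau$,
\[
\frac12\|\zeta v(\tau)\|_{L^2}^2+\int_{-\infty}^\tau\!\int\zeta^2F:\D v=\int_{-\infty}^\tau\!\int\big(\zeta\zeta_t|v|^2-2\zeta\,v\cdot F\nabla\zeta\big).
\]
Young's inequality, the bound $a\ge1$ and H\"older's inequality give
\begin{equation}\label{eq:cac}
\|\zeta v\|_{L^\infty(L^2)}^2+\|\zeta\sqrt a\,\D v\|_{L^2}^2\le\frac C{\delta^2}\int_{Q_{\rho+2\delta}}a|v|^2\le\frac{CM^{p-2}}{\delta^2}\|v\|_{L^p}^2\le CE^2 .
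\end{equation}
This bounds the first two terms.

For $q\in\{2,p\}$ we have $|\D v|^q\le a|\D v|^2$ and $\|v\|_{L^q}\le C\|v\|_{L^p}\le CM$. Hence (T1) bounds the next two:
\begin{equation}\label{eq:korn}
\|z\|_{L^q(W^{1,q})}^q\le C\|\zeta\sqrt a\,\D v\|_{L^2}^2+C\delta^{-q}M^{q-2}\|v\|_{L^p}^2\le CE^2 .
\end{equation}

Finally, H\"older's inequality with $\frac1{p'}=\frac{p-2}{2p}+\frac12$ and \eqref{eq:cac} yield
\begin{equation}\label{eq:F}
\|\zeta F\|_{L^{p'}}\le CM^{\frac{p-2}2}\|\zeta\sqrt a\,\D v\|_{L^2}\le C\delta^{-1}M^{p-2}\|v\|_{L^p}\le C\delta E .
\end{equation}
So \eqref{eq:loc} with $\psi=\zeta^2$ gives $\|z_t\|_{L^{p'}(W^{-1,p'})}\le C\delta^{-1}\|\zeta F\|_{L^{p'}}+C\delta^{-2}\|v\|_{L^{p'}}\le CE$.
\end{proof}

\begin{lem}[Second differences]\label{lem:second}
Under \eqref{eq:geo}, $\ \|\Delta_h^2u\|_{L^p(Q_\rho)}\le Ch^\mu E^\lambda$.
\end{lem}
\begin{proof}
The function $w=\Delta_hz$ equals $\Delta_h^2u$ on $Q_\rho$. By duality and Lemma~\ref{lem:en},
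\[
\|w\|_{L^2}^2\le\|w\|_{L^{p'}(W^{-1,p'})}\|w\|_{L^p(W^{1,p})}\le2h\,\|z_t\|_{L^{p'}(W^{-1,p'})}\|z\|_{L^p(W^{1,p})}\le ChE^{1+\frac2p}.
\]
Apply (T2) at each time, and then H\"older's inequality in time:
\begin{equation}\label{eq:GN}
\|w\|_{L^p}^p\le C\|w\|_{L^p(L^2)}^{p\theta}\|\nabla w\|_{L^p}^{p(1-\theta)}\le C\Big(\|w\|_{L^\infty(L^2)}^{p-2}\|w\|_{L^2}^2\Big)^\theta\|\nabla w\|_{L^p}^{p(1-\theta)} .
\end{equation}
By Lemma~\ref{lem:en} again, the right-hand side is at most $C(hE^{p-1+\frac2p})^\theta E^{2(1-\theta)}=Ch^{p\mu}E^{p\lambda}$.
\end{proof}

\subsection{Halving the time step}
\begin{lem}\label{lem:rec}
Let $0<r<R$, $\alpha\in[0,1]$ and $\alpha<\Gamma_0$. Put
\[
\eps=\frac{\mu-(1-\lambda)\alpha}{2p+1},\qquad h_0=\Big(\frac{(1-2^{-\eps})(R-r)}{3M}\Big)^{1/\eps}.
\]
Then $\|\Delta_hu\|_{L^p(Q_r)}\le CM(h/h_0)^\alpha$ for $0<h\le h_0$.
\end{lem}
\begin{proof}
By \eqref{eq:exp}, $0<\eps<\frac12$. For $n\ge0$ let
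\[
h_n=2^{-n}h_0,\qquad\delta_n=h_n^\eps,\qquad\rho_n=r+2\sum_{j\ge n}\delta_j,\qquad\omega_n=\sup_{0<h\le h_n}\|\Delta_hu\|_{L^p(Q_{\rho_n})} .
\]
We chose $h_0$ so that $\sum_{n\ge0}\delta_n=(R-r)/(3M)$. Consequently
\[
\rho_n+\delta_n\le R,\qquad M\le\delta_n^{-1},\qquad h_n\le\delta_n^2,\qquad\omega_0\le2M .
\]

Let $0<h\le h_{n+1}$. Lemma~\ref{lem:second} applies with $\rho=\rho_{n+1}$ and $\delta=\delta_n$, for which $\rho+2\delta=\rho_n$ and $E\le\delta_n^{-2p}\omega_n$. Since $2h\le h_n$ and $\lambda\le1$, identity \eqref{eq:id} gives
\begin{equation}\label{eq:rec}
\omega_{n+1}\le\tfrac12\big(\omega_n+C\delta_n^{-2p}h_n^\mu\,\omega_n^\lambda\big).
\end{equation}

Put $y_n=\max\{1,h_n^{-\alpha}\omega_n\}$. We have $y_n^\lambda\le y_n$, and $h_n^{\mu+\lambda\alpha}=\delta_n^{2p+1}h_n^\alpha$ by the choice of $\eps$. Hence \eqref{eq:rec} implies $\omega_{n+1}\le\frac12h_n^\alpha(1+C\delta_n)y_n$. Also $\frac12h_n^\alpha\le h_{n+1}^\alpha$, because $\alpha\le1$. Thus
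\[
y_{n+1}\le(1+C\delta_n)\,y_n .
\]
As $\sum\delta_n\le1$, it follows that $y_n\le e^Cy_0\le2e^CMh_0^{-\alpha}$ for all $n$. If $h_{n+1}<h\le h_n$, then $\|\Delta_hu\|_{L^p(Q_r)}\le y_nh_n^\alpha\le2y_nh^\alpha$, which is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}\label{ss:main}
In case (ii) put $\alpha=1$, which is smaller than $\Gamma_0$. Write $X\lesssim Y$ for $X\le C(M/(R-r))^\kappa Y$, with $C$ and $\kappa$ as in the theorem.

Apply Lemma~\ref{lem:rec} with $(r+R)/2$ in place of $r$, and Lemmas~\ref{lem:en} and~\ref{lem:second} with $\rho=r$ and $\delta=(R-r)/4$. Then $h_0\le\delta^2$, $h_0^{-1}\lesssim1$, and $E\lesssim h^\alpha$ for $h\le h_0$. On $Q_r$ we have $z=\Delta_hu$, and $|\Delta_h\V(\D u)|\le C\sqrt a\,|\D v|$ by \eqref{eq:V}. So for $h\le h_0$, with norms over $Q_r$,
\begin{multline}\label{eq:a}
\|\Delta_hu\|_{L^p(L^p)}+\|\Delta_hu\|_{L^\infty(L^2)}+\|\Delta_hu\|_{L^2(W^{1,2})}\\
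+\|\Delta_h\V(\D u)\|_{L^2(L^2)}+\|\Delta_hu_t\|_{L^{p'}(W^{-1,p'})}\lesssim h^\alpha,
\end{multline}
\begin{equation}\label{eq:b}
\|\Delta_hu\|_{L^p(W^{1,p})}\lesssim h^{\frac{2\alpha}p},\qquad\|\Delta_h^2u\|_{L^p(L^p)}\lesssim h^{\mu+\lambda\alpha}.
\end{equation}
The corresponding norms of $u$, $\V(\D u)$ and $u_t=\divv(\A(\D u)-\A(0))$ themselves are at most $CM^p\lesssim1$. Let $J$ be the time interval of $Q_r$, and restrict time to $J_h$ for first differences and to $J_{2h}$ for second ones. Since $h_0^{-1}\lesssim1$, the triangle inequality then extends \eqref{eq:a} and \eqref{eq:b} to all $h\in(0,1)$.

(i) As $\alpha<1$, five of the six norms are bounded by \eqref{eq:a}, \eqref{eq:b} and their definition. The remaining one is bounded because, by (T4),
\[
\|\Delta_h^2u\|_{L^{p'}(J_{2h};W^{-1,p'})}\le h\,\|\Delta_hu_t\|_{L^{p'}(J_h;W^{-1,p'})}\lesssim h^{1+\alpha}.
\]

(ii) As $\alpha=1$, (T4) turns \eqref{eq:a} into the bounds for the four Sobolev norms. For $p>2$ the first estimate in \eqref{eq:b} bounds the norm in $N^{2/p,p}(W^{1,p})$. The norm in $N^{\gamma,p}(L^p)$ is bounded by \eqref{eq:a} if $\gamma<1$, and by the second estimate in \eqref{eq:b} if $1\le\gamma\le\mu+\lambda=\Gamma_1$. \qed

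\subsection{Proof of Theorem \ref{th:stat}}
In this proof $C$ does not depend on $m=\varphi''(0)$. For almost every $t$ we have $u(t)\in W^{1,p}(B_R)$, $u_t(t)\in L^2(B_R)$ and $\int\A(\D u):\D w=-\int u_t\cdot w$ for all $w\in W_0^{1,p}(B_R)$. Fix such a time. Choose $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/(R-r)$. For small $l\neq0$ let $\partial^lf=(f(\cdot+le_i)-f)/l$ and
\[
v=\partial^lu,\quad b=\varphi''\big(|\D u|+|\D u(\cdot+le_i)|\big),\quad G=\int\eta^2b|\D v|^2,\quad H=\int b|v|^2|\nabla\eta|^2 .
\]
Take $w=\partial^{-l}(\eta^2v)$. Since $b\ge m/K$, (T1) gives $\|w\|_{L^2}^2\le\|\nabla(\eta^2v)\|_{L^2}^2\le Cm^{-1}(G+H)$. The equation reads $\int\partial^l\A(\D u):\D(\eta^2v)=\int u_t\cdot w$, so Assumption~\ref{ass} yields
\[
c_1G\le C\sqrt{GH}+Cm^{-\frac12}\|u_t\|_{L^2(B_R)}\sqrt{G+H}.
\]
Hence $G\le CH+Cm^{-1}\|u_t\|_{L^2(B_R)}^2$. By the upper bound on $\varphi''$, Young's inequality and the lower bound on $\varphi''$,
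\[
H\le\frac C{(R-r)^2}\int_{B_R}\big(|\nabla u|^2+|\nabla u|^p\big)\le\frac C{m(R-r)^2}\int_{B_R}\varphi(|\nabla u|).
\]
Finally, $|\partial^l\V(\D u)|^2+m|\partial^l\D u|^2\le Cb|\D v|^2$ by \eqref{eq:V}. Let $l\to0$ and sum over $i$. \qed

\subsection{Proof of Corollary \ref{cor}}
The statements on time regularity are part of Theorem~\ref{th:main}. The spatial ones follow from Theorem~\ref{th:stat} on smaller cylinders, once we know that $u\in L^\infty(W^{1,p})$ locally. For $p=2$ this follows from $u\in W^{1,2}(W^{1,2})$. For $p>2$ it follows from $u\in N^{2/p,p}(W^{1,p})$, because $N^{s,p}(J;X)\subset L^\infty(J;X)$ for $1/p<s<1$ and any Banach space $X$ \cite[Corollary 26]{Sim}. \qed

\section{Appendix}
One more pointwise inequality sharpens Lemma~\ref{lem:second}. It gives an interior counterpart of the $N^{3/2,2}(L^2)$ estimate of \cite{FS}; the possibility of an improvement in this direction was raised in \cite[Section 5.3]{BK}. As in \cite{FS}, all increments are measured from a single time. The pointwise inequality is a form of Young's inequality for shifted $N$-functions \cite{DE}.

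\begin{prop}
Theorem~\ref{th:main} remains true with $\Gamma_0$ and $\Gamma_1$ replaced by
\[
\tilde\Gamma_0=\frac{2p}{d(p-2)^2},\qquad\tilde\Gamma_1=\frac2p+\frac{2(p-1)}{d(p-2)+2p},
\]
and with the range in {\rm(ii)} replaced by $\tilde\Gamma_0>1$, that is, $2\le p<2+(1+\sqrt{4d+1})/d$. In this range the bound in {\rm(ii)} also holds for $\|u\|_{N^{3/2,2}(L^2)}$.
\end{prop}
\begin{proof}
Let $\rho+5\delta\le R$ and $0<2h\le\delta^2$. Put
\[
\tilde E=(M/\delta)^p\sup_{0<s\le2h}\|\Delta_su\|_{L^p(Q_{\rho+4\delta})},
\]
\[
F_s=\Delta_s\A(\D u),\qquad G_s=(1+|\D u|+|\Delta_s\D u|)^{p-2}|\Delta_s\D u|^2 .
\]
Use \eqref{eq:cac} and \eqref{eq:F} with $\rho+2\delta$ in place of $\rho$. For $0<s\le2h$, with norms over $Q_{\rho+2\delta}$, they give
\begin{equation}\label{eq:app1}
\|\Delta_su\|_{L^\infty(L^2)}+\|G_s\|_{L^1}^{1/2}+\|F_s\|_{L^{p'}}\le C\tilde E .
\end{equation}
At each point, $g(y)=(1+|\D u|+y)^{p-2}y$ is increasing for $y\ge0$, so $g(y_1)y_2\le g(y_1)y_1+g(y_2)y_2$. As $|F_s|\le Cg(|\Delta_s\D u|)$, we obtain
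\begin{equation}\label{eq:app2}
|F_s|\,|\Delta_\sigma\D u|\le C(G_s+G_\sigma)\qquad\text{for }0<s,\sigma\le2h .
\end{equation}

Let $U=\Delta_h^2u=\Delta_{2h}u-2\Delta_hu$ and $w=\zeta U$, where $\zeta\in C_c^\infty(Q_{\rho+2\delta})$ is as in Subsection~\ref{ss:en}. By \eqref{eq:sys}, $U=\divv\int_0^h(F_{s+h}-F_s)\,ds$. Testing this with $\zeta^2U$ and using \eqref{eq:app1} and \eqref{eq:app2}, we get
\begin{equation}\label{eq:app3}
\|w\|_{L^2}^2\le C\int_0^h\!\int_{Q_{\rho+2\delta}}\big(|F_{s+h}|+|F_s|\big)\big(|\D U|+\delta^{-1}|U|\big)\,dx\,dt\,ds\le Ch\tilde E^2 .
\end{equation}
Moreover $\|w\|_{L^\infty(L^2)}\le C\tilde E$ by \eqref{eq:app1}, and $\|\nabla w\|_{L^p}^p\le C\tilde E^2$ as in \eqref{eq:korn}. Hence \eqref{eq:GN} gives
\[
\|\Delta_h^2u\|_{L^p(Q_\rho)}\le Ch^\mu\tilde E^{\tilde\lambda},\qquad\tilde\lambda=\theta+\tfrac2p(1-\theta).
\]
Here $1-\tilde\lambda=\mu/\tilde\Gamma_0$ and $\mu+\tilde\lambda=\tilde\Gamma_1$.

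In Lemma~\ref{lem:rec} replace $\lambda$ by $\tilde\lambda$ and $3M$ by $5M$, and take $\rho_n=r+4\sum_{j\ge n}\delta_j$. For $h\le h_{n+1}$, $\rho=\rho_{n+1}$ and $\delta=\delta_n$ we have $\tilde E\le\delta_n^{-2p}\omega_n$. So \eqref{eq:rec} holds with $\tilde\lambda$, and the lemma holds for $\alpha\in[0,1]$ with $\alpha<\tilde\Gamma_0$. Subsection~\ref{ss:main} now applies with $\delta=(R-r)/8$ and with $h_0/2$ in place of $h_0$. For $\alpha=1$ we have $\tilde E\lesssim h$, and \eqref{eq:app3} becomes $\|\Delta_h^2u\|_{L^2(Q_r)}\lesssim h^{3/2}$.
\end{proof}

\end{document}
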